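\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ball}[2]{\binom{#1}{\le #2}}

\title{Optimal Sparsification of DNFs and Unions of Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the number of terms needed to approximate an arbitrary DNF of width $w$ with error $\eps$, a problem raised by Gopalan, Meka, and Reingold.
Lovett, Wu, and Zhang found the logarithm of this number up to a constant factor.
We determine it asymptotically for all $w$ and all $\eps$ bounded away from $1/2$.
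In particular, the answer is $4^{w+o(w)}$ for every fixed $\eps<1/2$.
The upper bound is attained by deleting terms, and it extends to unions of affine subspaces of codimension $w$ in $\F_2^N$ and to decision lists whose tests are polynomials of degree $w$.
Its proof combines a dimension count with a restriction to a random affine subspace.
The matching example for constant error is a tribes function composed with majorities.
\end{abstract}

\maketitle

\section{Introduction}
Write $[N]:=\{1,\ldots,N\}$ and $\ball{n}{w}:=\sum_{i\le w}\binom ni$.
All logarithms are binary, $H$ is the binary entropy function, and $\mu$ is the uniform probability measure on the finite set under consideration.
We identify a Boolean function with the set of inputs that it accepts.

A {\it term} is a conjunction of literals on distinct variables, and a {\it DNF} is a disjunction of terms.
The {\it size} of a DNF is its number of terms. It has {\it width $w$} if each term has at most $w$ literals.
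We say that $g$ {\it $\eps$-approximates} $f$ if $\mu(f\ne g)\le\eps$.
Let $m(w,\eps)$ be the least $m$ such that every DNF of width $w$, on any number of variables, is $\eps$-approximated by some DNF of size at most $m$.
Define $m^*(w,\eps)$ in the same way, but allow only DNFs obtained from the given one by deleting terms.
Thus $m(w,\eps)\le m^*(w,\eps)$, and the variant in which the approximator must have width $w$ lies between the two.

Both numbers are finite, so a narrow DNF is essentially described by a bounded number of its terms.
In this paper we find how many terms are needed (see Theorem~\ref{thmmain}).
The upper bound becomes easy once subcubes are replaced by arbitrary affine subspaces, because the larger class is closed under restriction to a subspace.

\medskip
We first recall what was known and state the results.

\subsection{Sparsification of DNFs.}

Gopalan, Meka, and Reingold~\cite{GMR} proved the bound $(w\log(1/\eps))^{O(w)}$ by a sunflower argument and applied it to pseudorandom generators and approximate counting.
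They raised the question of the correct bound and conjectured that it is singly exponential in $w$.
Lovett and Zhang~\cite{LZ} confirmed this with the bound $(1/\eps)^{O(w)}$.
The strongest result so far is due to Lovett, Wu, and Zhang.

\begin{Theorem}[Lovett--Wu--Zhang~\cite{LWZ}]\label{thmlwz}
We have $m^*(w,\eps)\le \big(2+\frac1w\log\frac1\eps\big)^{O(w)}$.
\end{Theorem}

They showed that this is optimal up to the constant in the exponent, which they left undetermined.
For fixed $\eps\le 1/3$, their choice of parameters gives $O(512^w)$ terms, while their lower bound is of order $2^w/w$.
We close this gap.

\begin{Theorem}\label{thmfour}
For every fixed $\eps\in(0,1/2)$, both $m(w,\eps)$ and $m^*(w,\eps)$ are equal to $4^{w+o(w)}$.
\end{Theorem}

In fact, one expression describes the answer for all errors.
Let $n(w,\eps)$ be the least positive integer $n$ with $\ball nw\le \eps 2^n$, and put
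\[
M(w,\eps):=\ball{n(w,\eps)}{w}.
\]

\begin{Theorem}[Optimal DNF Sparsification]\label{thmmain}
Fix $\eps_0<1/2$. For all $w\ge1$ and $0<\eps\le\eps_0$ we have
\[
M(w,\eps)^{1-o(1)}\le m(w,\eps)\le m^*(w,\eps)\le M(w,\eps)\le \Big(10+\frac6w\log\frac1\eps\Big)^w,
\]
where $o(1)$ tends to $0$ as $w+1/\eps\to\infty$.
In particular, both $m(w,\eps)$ and $m^*(w,\eps)$ are equal to
\begin{enumerate}
\item $4^{w+o(w)}$, if $w\to\infty$ and $\log(1/\eps)=o(w)$;
\item $2^{(\gamma-\lambda+o(1))w}$, if $w\to\infty$ and $\eps=2^{-\lambda w}$ with $\lambda>0$ fixed, where $\gamma>2$ solves $\gamma(1-H(1/\gamma))=\lambda$;
\item $(1+o(1))(\log(1/\eps))^w/w!$, if $w$ is fixed and $\eps\to0$.
\end{enumerate}
\end{Theorem}

For $m^*$, the lower bound $4^{w-o(w)}$ already follows from the majority function on about $2w$ variables.
As far as we know, this example is due to Servedio, see the open problems in~\cite{GMR}.
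It does not work for $m$, since O'Donnell and Wimmer~\cite{OW} showed that majority has $\eps$-approximators of size $2^{O(\sqrt w/\eps)}$.
Our example is the tribes function of Ben-Or and Linial~\cite{BL} with each variable replaced by a majority of bounded size.
The outer function forces an approximator to certify almost all majorities of a tribe exactly.

\subsection{Unions of subspaces and polynomials.}

A {\it DNF of parities} is a union of affine subspaces of $\F_2^N$, see Cohen and Shinkar~\cite{CS}. Its width is the largest codimension of these subspaces.
The proof of Theorem~\ref{thmlwz} uses random restrictions of coordinates and hypercontractivity, and needs each term to depend on few coordinates.
We are not aware of an earlier singly exponential bound for DNFs of parities.
It turns out that they obey the same bound as ordinary DNFs.

\begin{Theorem}\label{thmsubshort}
Every family of affine subspaces of codimension at most $w$ in $\F_2^N$ has a subfamily of size at most $M(w,\eps)$ that covers the union of the family up to a set of measure at most $\eps$.
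\end{Theorem}

Theorem~\ref{thmsub} gives a version for all finite fields.

The upper bounds above come from one statement about polynomials.
Given functions $f_1,\ldots,f_s$ from a finite set to a field, we peel off their supports in order and call the resulting pieces {\it cells}:
\[
C_i:=\{x: f_1(x)=\cdots=f_{i-1}(x)=0,\ f_i(x)\ne0\}.
\]
In the language of decision lists~\cite{Riv}, $C_i$ is the set of inputs handled by the $i$-th rule.
Let $D_q(n,w)$ be the number of monomials in $n$ variables with total degree at most $w$ and all exponents smaller than $q$. Note that $D_2(n,w)=\ball nw$.

\begin{Theorem}[Compression Theorem for Polynomials]\label{thmpoly}
Let $f_1,\ldots,f_s$ be polynomials of degree at most $w$ on $\F_q^N$, and let $n\ge1$.
Then there is a set $J\subset[s]$ such that
\[
|J|\le D_q(n,w)\qquad\text{and}\qquad \sum_{i\notin J}\mu(C_i)\le q^{-n}D_q(n,w).
\]
\end{Theorem}

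The outline of the proof follows~\cite{LZ,LWZ}: few cells survive a random restriction, while each large cell is likely to survive by a second moment estimate.
The difference is that we restrict to a random affine subspace.
Its points are pairwise independent, so hypercontractivity is not needed, and the surviving cells can be counted by linear algebra.
We also prove a variant on the Boolean cube over an arbitrary field (Theorem~\ref{thmrenyi}), in the form of a sharp entropy inequality.

Section~\ref{sec:binom} collects estimates for binomial coefficients.
Theorem~\ref{thmpoly} and its variant are proved in Section~\ref{sec:cells}.
In Section~\ref{sec:appl}, we deduce the upper bounds and construct the matching examples.
Some open questions are listed in Section~\ref{sec:con}.

\section{Binomial coefficients}\label{sec:binom}

We use the following textbook estimates. For integers $w\ge1$ and $n\ge 2w$,
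\begin{equation}\label{eqent}
\frac{2^{nH(w/n)}}{n+1}\le\binom nw\le\ball nw\le 2^{nH(w/n)},
\end{equation}
and for $n\ge w\ge 1$,
\begin{equation}\label{eqpow}
\Big(\frac nw\Big)^w\le\binom nw\le \ball nw\le\Big(\frac{en}w\Big)^w.
\end{equation}
The ratio $2^{-n}\ball nw$ is the probability of at most $w$ heads in $n$ fair coin tosses.
Hence it is non-increasing in $n$, and $n(w,\eps)>2w$ for $\eps<1/2$.

Put $\psi(\gamma):=\gamma(1-H(1/\gamma))$. This is a continuous increasing bijection from $[2,\infty)$ to $[0,\infty)$.
The next lemma describes the growth of $M(w,\eps)$.

\begin{Lemma}\label{lemM}
Let $w\ge1$, $0<\eps<1/2$, and $L:=\log(1/\eps)$.
\begin{enumerate}
\item We have $M(w,\eps)\le(10+6L/w)^w$.
\item Suppose that $w\to\infty$ and $L/w\to\lambda=\psi(\gamma)<\infty$. Then
\[
\log M(w,\eps)=(\gamma H(1/\gamma)+o(1))w=(\gamma-\lambda+o(1))w.
\]
Moreover, if $2<\gamma'<\gamma$ is fixed and $n'=\lfloor\gamma'w\rfloor$, then eventually $\binom{n'}w\ge4\eps2^{n'}$.
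\item If $L/w\to\infty$, then $n(w,\eps)=(1+o(1))L$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For part 1, note that $\ball nw\le z^{-w}(1+z)^n$ for $0<z\le1$.
Taking $z=\sqrt2-1$, we get $2^{-n}\ball nw\le2^{1.275w-n/2}$.
Therefore $n(w,\eps)\le\lceil 2L+2.55w\rceil\le 2L+3.55w$, and \eqref{eqpow} gives the claim.

For part 2, rewrite \eqref{eqent} as
\[
\frac{2^{-w\psi(n/w)}}{n+1}\le2^{-n}\binom nw\le2^{-n}\ball nw\le2^{-w\psi(n/w)}.
\]
If $2<\gamma'<\gamma$, then $\psi(\gamma')<\lambda$, so for $n=n'$ the left-hand side eventually exceeds $4\eps$.
This proves the last assertion and shows that $n(w,\eps)>n'$.
If $\gamma''>\gamma$, then for $n=\lceil\gamma''w\rceil$ the right-hand side is eventually smaller than $\eps$.
Together with $n(w,\eps)>2w$, this gives $n(w,\eps)/w\to\gamma$. The formula for $\log M(w,\eps)$ now follows from \eqref{eqent}.

For part 3, we have $n(w,\eps)\ge L$ because $\ball nw\ge1$.
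If $\eta>0$ is fixed and $n=\lceil(1+\eta)L\rceil$, then $H(w/n)\to0$, and \eqref{eqent} eventually gives $\ball nw\le\eps2^n$.
\end{proof}

\section{Cells and random subspaces}\label{sec:cells}

Let $f_1,\ldots,f_s$ be polynomials of degree at most $w$ on $\F_q^N$, with cells $C_1,\ldots,C_s$, and put $p_i:=\mu(C_i)$.
For an affine map $\phi:\F_q^n\to\F_q^N$, not necessarily injective, define
\[
J(\phi):=\{i: C_i\cap\phi(\F_q^n)\ne\emptyset\}.
\]
Our first lemma is an instance of the triangular criterion for linear independence, see~\cite{BF}.

\begin{Lemma}\label{lemfew}
For every affine map $\phi$ we have $|J(\phi)|\le D_q(n,w)$.
\end{Lemma}

\begin{proof}
Each $f_i\circ\phi$ is a polynomial of degree at most $w$ in $n$ variables.
Replacing $y_j^q$ by $y_j$ does not increase the degree, so as functions on $\F_q^n$ these polynomials lie in a space of dimension $D_q(n,w)$.

For each $i\in J(\phi)$, choose $y^{(i)}$ with $\phi(y^{(i)})\in C_i$.
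Then $(f_l\circ\phi)(y^{(i)})$ is zero for $l<i$ and non-zero for $l=i$.
The matrix of these values, with $l,i\in J(\phi)$, is triangular with non-zero diagonal.
Thus the functions $f_i\circ\phi$ with $i\in J(\phi)$ are linearly independent.
\end{proof}

Now choose $a_0,\ldots,a_n\in\F_q^N$ uniformly and independently, and let
\[
\phi(y):=a_0+y_1a_1+\cdots+y_na_n.
\]

\begin{Lemma}\label{lemhit}
For each $i$ we have $p_i\Pr[i\notin J(\phi)]\le q^{-n}\Pr[i\in J(\phi)]$.
\end{Lemma}

\begin{proof}
We may assume that $p_i>0$.
For $y\ne y'$, the difference $\phi(y)-\phi(y')$ is uniform and depends only on $a_1,\ldots,a_n$, while $\phi(y)$ is uniform given $a_1,\ldots,a_n$.
Hence the points $\phi(y)$ are uniform and pairwise independent.

Let $X$ be the number of $y$ with $\phi(y)\in C_i$, and put $t:=q^np_i$.
Then $\E X=t$ and $\E X^2\le t+t^2$. By the Cauchy--Schwarz inequality,
\[
\Pr[X>0]\ge\frac{(\E X)^2}{\E X^2}\ge\frac t{1+t}.
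\]
It follows that $t\Pr[X=0]\le t/(1+t)\le\Pr[X>0]$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmpoly}]
Sum the inequality of Lemma~\ref{lemhit} over $i$ and apply Lemma~\ref{lemfew}. This gives
\[
\E\sum_{i\notin J(\phi)}p_i\le q^{-n}\,\E|J(\phi)|\le q^{-n}D_q(n,w).
\]
Fix a map $\phi$ for which the sum on the left is at most its expectation.
By Lemma~\ref{lemfew}, the set $J=J(\phi)$ also has the required size.
\end{proof}

The following example shows that little is lost for $q=2$.
For $A\subset[N]$, write $x^A:=\prod_{a\in A}x_a$.
List the monomials $x^A$ with $|A|=w$ in colexicographic order, and put the constant $1$ at the end.
The cell of $x^A$ consists of the vectors whose first $w$ ones occupy the positions in $A$, so it has measure $2^{-\max A}$.
Thus there are $\binom{j-1}{w-1}$ such cells of measure $2^{-j}$ for each $w\le j\le N$, and the measure of the last cell tends to $0$ as $N\to\infty$.
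For $n\ge w$ and large $N$, the $\binom nw$ largest cells miss a set of measure exactly $2^{-n}\ball n{w-1}$.
Theorem~\ref{thmpoly} has $\ball nw$ in place of both $\binom nw$ and $\ball n{w-1}$.

\subsection{A variant for arbitrary fields}

Suppose now that the $f_i$ are polynomials over an arbitrary field $\F$, and that the cells are formed inside $\{0,1\}^N$.
This includes, for instance, conjunctions of $w$ conditions $\sum_j c_jx_j\ne c$ over the reals or modulo a prime.
A random affine subspace no longer stays inside the cube, but the dimension count can be carried out on the whole cube.

\begin{Theorem}\label{thmrenyi}
Let $f_1,\ldots,f_s\in\F[x_1,\ldots,x_N]$ have degree at most $w$, and let $p_1,\ldots,p_s$ be the measures of their cells in $\{0,1\}^N$.
\begin{enumerate}
\item For $0<\alpha<1$ we have $\sum_ip_i^\alpha\le(2^\alpha-1)^{-w}$.
\item If the cells cover the cube, then $\sum_ip_i\log(1/p_i)\le2w$.
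\item For each $n>2w\ge 2$ there is a set $J\subset[s]$ with $|J|\le2^{nH(w/n)}$ and $\sum_{i\notin J}p_i\le2^{nH(w/n)-n}$.
\end{enumerate}
The bounds in parts 1 and 2 are best possible.
\end{Theorem}

We need two known facts, which we prove for the reader's convenience.
The first is the existence of standard monomials, a usual tool for ranks of inclusion matrices and Hilbert functions~\cite{ARS,KS,NW,GGHNY}.
The second is the classical comparison of two product measures of a monotone family.
A {\it down-set} is a family of sets closed under taking subsets.

\begin{Lemma}\label{lemdown}
The following holds.
\begin{enumerate}
\item For each $C\subset\{0,1\}^N$ there is a down-set $\cD\subset2^{[N]}$ of size $|C|$ such that the monomials $x^A$, $A\in\cD$, are linearly independent as functions on $C$.
\item If $0<\alpha<1$ and $z=2^\alpha-1$, then $\sum_{A\in\cD}z^{|A|}\ge|\cD|^\alpha$ for every down-set $\cD\subset 2^{[N]}$.
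\end{enumerate}
\end{Lemma}

\begin{proof}
Order the sets $A\subset[N]$ by size, breaking ties by $\sum_{a\in A}2^a$.
Put $A$ in $\cD$ if, as a function on $C$, the monomial $x^A$ is not a linear combination of earlier ones.
The chosen monomials form a basis of $\F^C$.
Suppose that $A\notin\cD$ and $j\notin A$.
If $B$ precedes $A$, then $B\cup\{j\}$ precedes $A\cup\{j\}$.
Multiplying the expression for $x^A$ by $x_j$, we see that $A\cup\{j\}\notin\cD$. This proves part 1.

We prove part 2 by induction on $N$. The cases $N=0$ and $\cD=\emptyset$ are trivial.
Suppose that $a$ members of $\cD$ avoid $N$ and $b$ members contain it. Then $b\le a$, and by induction the sum is at least $a^\alpha+zb^\alpha$.
With $u=(b/a)^\alpha\in[0,1]$, it remains to check that
\[
(1+u^{1/\alpha})^\alpha\le1+zu.
\]
The left-hand side is the $\ell_{1/\alpha}$-norm of $(1,u)$, so it is convex in $u$. Equality holds at $u=0$ and at $u=1$, and the inequality follows.
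\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmrenyi}]
Let $\cD_i$ be the down-set given by Lemma~\ref{lemdown} for $C_i$.
We claim that the functions $f_ix^A$, where $i\in[s]$ and $A\in\cD_i$, are linearly independent on the cube.
Suppose that $\sum_if_ig_i=0$, where $g_i$ is a linear combination of the monomials $x^A$ with $A\in\cD_i$, and take the largest $i$ for which this combination is non-trivial.
On $C_i$, all $f_l$ with $l<i$ vanish, and $f_i$ has no zeros. Hence $g_i$ vanishes on $C_i$, a contradiction.

The function $f_ix^A$ has degree at most $|A|+w$.
Therefore, for each $d\ge 0$, at most $\ball Nd$ pairs $(i,A)$ satisfy $|A|+w\le d$.
Put $z=2^\alpha-1$. Since $z^j=(1-z)\sum_{d\ge j}z^d$, we obtain
\[
\sum_i\sum_{A\in\cD_i}z^{|A|+w}\le(1-z)\sum_{d\ge0}\ball Ndz^d=(1+z)^N=2^{\alpha N}.
\]
By Lemma~\ref{lemdown}, the left-hand side is at least $z^w\sum_i|C_i|^\alpha$. This proves part 1.

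For part 2, take logarithms in part 1, divide by $1-\alpha$, and let $\alpha\to1$.

For part 3, choose $\alpha$ so that $z=w/(n-w)$. Then $2^{\alpha n}z^{-w}=2^{nH(w/n)}$.
Let $J:=\{i:p_i\ge2^{-n}\}$.
Part 1 gives $|J|\le2^{\alpha n}z^{-w}$ and $\sum_{i\notin J}p_i\le2^{-(1-\alpha)n}z^{-w}$, as required.

In the colexicographic example above, the sums in parts 1 and 2 converge, as $N\to\infty$, to
\[
\sum_{j\ge w}\binom{j-1}{w-1}2^{-\alpha j}=(2^\alpha-1)^{-w}
\qquad\text{and}\qquad
\sum_{j\ge w}\binom{j-1}{w-1}j2^{-j}=2w.\qedhere
\]
\end{proof}

\section{The size of approximating formulas}\label{sec:appl}

We first read off the upper bounds from Theorem~\ref{thmpoly}.
The lower bounds for small error come from a single layer of the cube.
Constant error needs more work, including a lemma that turns a two-sided approximation of a disjunction into an approximation of one of its parts with few false positives (Lemma~\ref{lemlocal}).

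\subsection{Subspaces, DNFs, and decision lists}

\begin{Theorem}\label{thmsub}
Let $A_1,\ldots,A_s$ be affine subspaces of codimension at most $w$ in $\F_q^N$, and let $0<\eps<1$. Put $\Lambda:=\ln(1/\eps)$.
There is a set $J\subset[s]$ such that
\[
\mu\Big(\bigcup_{i\in[s]}A_i\setminus\bigcup_{i\in J}A_i\Big)\le\eps
\qquad\text{and}\qquad
|J|\le q^{\lceil2w+2\sqrt{w\Lambda}+2\Lambda\rceil}.
\]
For $q=2$, one can take $|J|\le M(w,\eps)$.
\end{Theorem}

\begin{proof}
If $A_i$ is defined by affine equations $\ell_1=\cdots=\ell_c=0$ with $c\le w$, then its indicator function is $f_i=\prod_j(1-\ell_j^{q-1})$, of degree at most $(q-1)w$.
The cells partition $\bigcup_iA_i$, and $C_i\subset A_i$.
So the uncovered set has measure at most $\sum_{i\notin J}\mu(C_i)$.
For $q=2$, apply Theorem~\ref{thmpoly} with $n=n(w,\eps)$.

In general, take $n=2w+t$ with $t=\lceil2\sqrt{w\Lambda}+2\Lambda\rceil$.
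The number $q^{-n}D_q(n,(q-1)w)$ is the probability that a sum of $n$ independent uniform elements of $\{0,\frac1{q-1},\ldots,1\}$ is at most $w=(n-t)/2$.
By Hoeffding's inequality~\cite{Hoe}, it is at most $\exp(-t^2/(2n))$.
This is at most $\eps$, because $t^2\ge2t\sqrt{w\Lambda}+2t\Lambda\ge2n\Lambda$.
Since $D_q(n,(q-1)w)\le q^n$, Theorem~\ref{thmpoly} completes the proof.
\end{proof}

This proves Theorem~\ref{thmsubshort}. A term with at most $w$ literals defines an affine subspace of codimension at most $w$ in $\F_2^N$, and therefore
\begin{equation}\label{equpper}
m^*(w,\eps)\le M(w,\eps).
\end{equation}

The same bound holds for decision lists, which are the setting of~\cite{LWZ}.
Deleting the rules outside $J$ does not change the output on the cells $C_i$ with $i\in J$.
Hence a decision list whose tests are polynomials of degree at most $w$ over $\F_2$ is $\eps$-approximated by at most $M(w,\eps)$ of its rules together with the default rule.

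\subsection{Small error}

The first part of the next lemma is the threshold example of~\cite{LWZ}. The second part is the usual counting argument, applied to one layer.

\begin{Lemma}\label{lemlayer}
Let $n\ge w\ge1$ and $R:=\binom nw$.
\begin{enumerate}
\item If $\eps<2^{-n}$, then $m(w,\eps)\ge R$.
\item If $4\eps2^n\le R$, then $m(w,\eps)\ge R/(12n)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For a family $\cH$ of $w$-subsets of $[n]$, put $f_\cH:=\bigvee_{A\in\cH}x^A$.
On vectors of weight $w$, this function is the indicator of $\cH$.

For part 1, let $\cH$ contain all $w$-subsets. An $\eps$-approximator computes $f_\cH$ exactly.
Each of its terms then has at least $w$ positive literals, and so accepts at most one vector of weight $w$.

For part 2, an $\eps$-approximator of $f_\cH$ errs on at most $R/4$ vectors of weight $w$.
Hence one function serves at most $2^{H(1/4)R}\le2^{5R/6}$ of the $2^R$ families $\cH$.
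At most $(3^n+1)^m\le4^{nm}$ functions of $n$ variables have a DNF of size at most $m$.
For $m=m(w,\eps)$, we conclude that $2nm\ge R/6$.
\end{proof}

\subsection{Constant error}

Fix integers $r\ge4$ and $k\ge3$.
A {\it gadget} is a set of $2r-1$ variables. It is {\it true} if at least $r$ of them are equal to $1$, which happens with probability $1/2$.
A {\it block} consists of $k$ disjoint gadgets.
Let $h$ be the function on a block that accepts when all $k$ gadgets are true.
On $K:=\lfloor2^k\ln2\rfloor$ disjoint blocks, define
\[
F_{r,k}(x^1,\ldots,x^K):=h(x^1)\vee\cdots\vee h(x^K).
\]
This is a monotone DNF of width $kr$. We have $\mu(h)=2^{-k}$ and $2^{k-1}\le K\le2^k$, and $\mu(F_{r,k})\to1/2$ as $k\to\infty$.

\begin{Proposition}\label{proptribes}
Fix $\eps<1/2$ and $r\ge4$, and let $k\to\infty$. Every DNF that $\eps$-approximates $F_{r,k}$ has size at least
\[
2^{(2-2/r-H(1/\sqrt r)-o(1))kr}.
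\]
\end{Proposition}

We start with the auxiliary lemma, in which $h$ may be arbitrary.
Inequality \eqref{eqbop} in its proof is a block version of the well-known bound on the average sensitivity of a DNF, see~\cite{Bop}.

\begin{Lemma}\label{lemlocal}
Let $h$ be a Boolean function with $p:=\mu(h)\in(0,1/2]$, and let $f$ be the disjunction of $K\le1/p$ copies of $h$ on disjoint blocks.
Let $g$ be a DNF of width $W\ge1$ such that
\[
\mu(g)-\mu(g\mid f=0)\ge\delta>0.
\]
Then one can fix all blocks but one so that the resulting restriction $G$ of $g$ satisfies
\[
\mu(G\mid h=1)\ge\frac\delta8\qquad\text{and}\qquad\mu(G)\le\frac{16W}{\delta K}.
\]
\end{Lemma}

\begin{proof}
For $j\in[K]$ and an assignment $\rho$ to all blocks except the $j$-th, let $G$ be the corresponding restriction of $g$. Put
\[
u:=\mu(G\mid h=1),\qquad v:=\mu(G\mid h=0),\qquad \theta:=\mu(G)=pu+(1-p)v.
\]
We write $\E$ for the expectation over uniformly random $j$ and $\rho$.

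For $0\le j\le K$, let $\nu_j$ be the product measure in which the first $j$ blocks are uniform and the other blocks are uniform on $h^{-1}(0)$.
By assumption, $\nu_K(g)-\nu_0(g)\ge\delta$.
The difference $\nu_j(g)-\nu_{j-1}(g)$ is the average of $\theta-v=p(u-v)$ over $\rho$ drawn from $\nu_j$.
The density of this distribution of $\rho$ with respect to the uniform one is at most $(1-p)^{-K}\le4$.
Also, $u-v\le u(1-v)$, and the latter is non-negative.
Summing over $j$, we get
\begin{equation}\label{eqhyb}
\delta\le4pK\,\E[u(1-v)]\le4\,\E[u(1-v)].
\end{equation}

Next, let $x$ be uniform, and obtain $x'$ from $x$ by resampling a uniformly random block.
If $g(x)=1$, fix a term that accepts $x$. Then $g(x')=1$ unless the resampled block is one of the at most $W$ blocks that this term involves. Hence
\begin{equation}\label{eqbop}
\E[\theta(1-\theta)]=\Pr[g(x)=1,\ g(x')=0]\le W/K.
\end{equation}
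Since $1-\theta\ge(1-p)(1-v)\ge(1-v)/2$, it follows that $\E[\theta(1-v)]\le2W/K$.

Put $c:=\delta K/(16W)$. Combining the last inequality with \eqref{eqhyb}, we find
\[
\E\big[(1-v)(u-\delta/8-c\theta)\big]\ge\frac\delta4-\frac\delta8-\frac\delta8=0.
\]
By \eqref{eqhyb}, the event $v<1$ has positive probability.
Thus some restriction satisfies $u\ge\delta/8+c\theta$. For this restriction, $u\ge\delta/8$ and $\theta\le1/c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proptribes}]
Write $f=F_{r,k}$, and let $g$ be a DNF that $\eps$-approximates $f$.
We may assume that $g$ has at most $4^{kr}$ terms and that $k$ is large.
Implicit constants below may depend on $r$ and $\eps$.

\medskip

\noindent
\textbf{Step 1: Passing to one block.}
Delete from $g$ all terms with more than $W:=3kr$ literals.
This changes $g$ on a set of measure at most $4^{kr}2^{-3kr}=o(1)$.
As $\mu(f)=1/2+o(1)$, the new formula satisfies
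\[
\mu(g\mid f=1)-\mu(g\mid f=0)\ge1-2\eps-o(1).
\]
Multiplying by $\mu(f)$, we get $\mu(g)-\mu(g\mid f=0)\ge\delta$, where $\delta:=(1-2\eps)/4$.

Put $P:=h^{-1}(1)$, so that $|P|=2^{k(2r-2)}$.
Lemma~\ref{lemlocal} gives a DNF $G$ on one block, with no more terms than $g$, such that
\begin{equation}\label{eqG}
|G\cap P|\ge\frac\delta8|P|\qquad\text{and}\qquad|G|\le\frac{96kr}\delta|P|.
\end{equation}
Here $|G|$ is the number of inputs accepted by $G$, and we used $K\ge2^{k-1}$.
For each $x\in G\cap P$, choose a term $T_x$ of $G$ that accepts $x$.

\medskip

\noindent
\textbf{Step 2: Almost all gadgets are certified exactly.}
Call a gadget {\it loose} for a term if the term has fewer than $r$ positive literals in it.
Put $\ell:=\lceil k^{2/3}\rceil$, and let $B$ be the set of $x\in G\cap P$ such that at least $\ell$ gadgets are loose for $T_x$.

Take $x\in B$ and two gadgets that are loose for $T_x$.
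In these two gadgets, set to $0$ every variable that is not a positive literal of $T_x$.
The resulting vector $y$ still satisfies $T_x$, so $y\in G$.
The two chosen gadgets are the only ones that are not true in $y$.
Thus $y$ determines them, and it determines $x$ up to at most $2^{4r}$ possibilities. Therefore
\[
|B|\binom\ell2\le2^{4r}|G|.
\]
By \eqref{eqG}, this gives $|B|=O(k^{-1/3})|P|$.

\medskip

\noindent
\textbf{Step 3: Typical inputs have few spare ones.}
The {\it excess} of a true gadget is its number of ones minus $r$.
Let $S$ be the number of ones in a uniformly random gadget. By symmetry,
\[
\E[S-r\mid S\ge r]<\E\big|S-(r-\tfrac12)\big|\le\tfrac12\sqrt{2r-1}<\sqrt r.
\]
For a uniform $x\in P$, the $k$ excesses are independent.
By the law of large numbers, their sum is at most $k\sqrt r$ for all but $o(|P|)$ vectors $x\in P$.
Let $Y$ be the set of vectors in $(G\cap P)\setminus B$ with this property.
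By \eqref{eqG} and Step 2, we have $|Y|\ge\delta|P|/16$.

\medskip

\noindent
\textbf{Step 4: Counting the terms.}
Fix a term $T$. We bound the number of $x\in Y$ with $T_x=T$.
If there is such an $x$, then fewer than $\ell$ gadgets are loose for $T$, and they can be filled in at most $2^{2r\ell}$ ways.
In each other gadget, mark $r$ positive literals of $T$.
The marked variables are equal to $1$, and the number of unmarked ones in the gadget is its excess.
These gadgets have at most $kr$ unmarked variables in total, and at most $k\sqrt r$ of them are equal to $1$.
Since $1/\sqrt r\le1/2$, \eqref{eqent} leaves at most $2^{krH(1/\sqrt r)}$ choices for them.

Consequently, the number of terms of $G$ is at least
\[
\frac{|Y|}{2^{2r\ell+krH(1/\sqrt r)}}\ge\frac\delta{16}\,2^{k(2r-2)-2r\ell-krH(1/\sqrt r)}.
\]
As $\ell=o(k)$, this is the claimed bound.
\end{proof}

We can now put the bounds together. Theorem~\ref{thmfour} is a special case of part 1 of Theorem~\ref{thmmain}.

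\begin{proof}[Proof of Theorem~\ref{thmmain}]
The upper bounds are \eqref{equpper} and part 1 of Lemma~\ref{lemM}.
It remains to show that $\log m(w,\eps)\ge(1-o(1))\log M(w,\eps)$ along every sequence with $\eps\le\eps_0$ and $w+1/\eps\to\infty$.
Put $L=\log(1/\eps)$. Passing to a subsequence, we may assume that $L/w\to\lambda\in[0,\infty]$. If $\lambda$ is finite, then $w\to\infty$.

\smallskip

\emph{Case 1: $\lambda=0$.}
By Lemma~\ref{lemM}, $\log M(w,\eps)=(2+o(1))w$.
For fixed $r\ge4$, apply Proposition~\ref{proptribes} with error $\eps_0$ and $k=\lfloor w/r\rfloor$. It gives
\[
\log m(w,\eps)\ge\log m(w,\eps_0)\ge\big(2-2/r-H(1/\sqrt r)-o(1)\big)w.
\]
Since $r$ is arbitrary, $\log m(w,\eps)\ge(2-o(1))w$. This also proves part 1.

\smallskip

\emph{Case 2: $0<\lambda<\infty$.}
Let $\psi(\gamma)=\lambda$, fix $\gamma'\in(2,\gamma)$, and put $n'=\lfloor\gamma'w\rfloor$.
By Lemma~\ref{lemM}, part 2 of Lemma~\ref{lemlayer} eventually applies with $n=n'$.
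Using \eqref{eqent}, we get $\log m(w,\eps)\ge(\gamma'H(1/\gamma')-o(1))w$.
As $\gamma'\to\gamma$, this matches the value of $\log M(w,\eps)$ in Lemma~\ref{lemM}. This also proves part 2.

\smallskip

\emph{Case 3: $\lambda=\infty$.}
Put $n'=\lceil L\rceil-1$ and $n=n(w,\eps)$. By Lemma~\ref{lemM}, both are $(1+o(1))L$.
Part 1 of Lemma~\ref{lemlayer} and \eqref{eqpow} give
\[
\Big(\frac{n'}w\Big)^w\le\binom{n'}w\le m(w,\eps)\le M(w,\eps)=\ball nw\le\Big(\frac{en}w\Big)^w.
\]
The logarithms of the two outer expressions are both $(1+o(1))w\log(L/w)$.
If $w$ is fixed, then $\binom{n'}w$ and $\ball nw$ are both $(1+o(1))L^w/w!$, which proves part 3.
\end{proof}

\section{Future work}\label{sec:con}
Three questions remain open after this work.

\subsection*{Lower order terms}
For fixed $\eps$, Theorem~\ref{thmsub} gives $m^*(w,\eps)\le4^w2^{O(\sqrt w)}$.
The error term in our lower bound for $m(w,\eps)$ is much larger, because the gadgets in Proposition~\ref{proptribes} have to be small compared to their number.
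What is the order of $2w-\log m(w,\eps)$?

\subsection*{Larger fields}
For fixed $\eps$, a union of subspaces of codimension $w$ over $\F_q$ is approximated by $q^{2w+O(\sqrt w)}$ of its members.
The points of $\F_q^w$ show that $(1-\eps)q^w$ members may be needed.
The coefficient $2$ in the exponent is optimal for $q=2$, but we do not know the optimal coefficient for $q\ge3$.

\subsection*{Approximation from above}
Deleting terms can only shrink a DNF.
The result of~\cite{GMR} also provides approximators that accept every input accepted by the given formula, and such approximators are connected to the sunflower problem~\cite{LSZ}.
Our method does not produce them. It would be useful to have good bounds for their size in the case of DNFs of parities.

\begin{thebibliography}{99}

\bibitem{ARS} R.~P. Anstee, L. R\'onyai, and A. Sali, \emph{Shattering news}, Graphs Combin. 18 (2002), 59--73.

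\bibitem{BF} L. Babai and P. Frankl, \emph{Linear Algebra Methods in Combinatorics}, lecture notes, University of Chicago, 1992.

\bibitem{BL} M. Ben-Or and N. Linial, \emph{Collective coin flipping, robust voting schemes and minima of Banzhaf values}, Proc. 26th FOCS (1985), 408--416.

\bibitem{Bop} R.~B. Boppana, \emph{The average sensitivity of bounded-depth circuits}, Inform. Process. Lett. 63 (1997), 257--261.

\bibitem{CS} G. Cohen and I. Shinkar, \emph{The complexity of DNF of parities}, Proc. ITCS (2016), 47--58.

\bibitem{GGHNY} A. Golovnev, Z. Guo, P. Hatami, S. Nagargoje, and C. Yan, \emph{Hilbert functions and low-degree randomness extractors}, arXiv:2405.10277.

\bibitem{GMR} P. Gopalan, R. Meka, and O. Reingold, \emph{DNF sparsification and a faster deterministic counting algorithm}, Comput. Complexity 22 (2013), 275--310; arXiv:1205.3534.

\bibitem{Hoe} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. 58 (1963), 13--30.

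\bibitem{KS} P. Keevash and B. Sudakov, \emph{Set systems with restricted cross-intersections and the minimum rank of inclusion matrices}, SIAM J. Discrete Math. 18 (2005), 713--727.

\bibitem{LSZ} S. Lovett, N. Solomon, and J. Zhang, \emph{From DNF compression to sunflower theorems via regularity}, Proc. 34th CCC (2019); ECCC TR19-028.

\bibitem{LWZ} S. Lovett, K. Wu, and J. Zhang, \emph{Decision list compression by mild random restrictions}, J. ACM 68 (2021); arXiv:1909.10658.

\bibitem{LZ} S. Lovett and J. Zhang, \emph{DNF sparsification beyond sunflowers}, Proc. 51st STOC (2019); ECCC TR18-190.

\bibitem{NW} Z. Nie and A.~Y. Wang, \emph{Hilbert functions and the finite degree Zariski closure in finite field combinatorial geometry}, J. Combin. Theory Ser. A 134 (2015), 196--220.

\bibitem{OW} R. O'Donnell and K. Wimmer, \emph{Approximation by DNF: examples and counterexamples}, Proc. 34th ICALP (2007), 195--206.

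\bibitem{Riv} R.~L. Rivest, \emph{Learning decision lists}, Machine Learning 2 (1987), 229--246.

\end{thebibliography}

\end{document}
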